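\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\tr}{tr}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Periodic attractors of the Lorenz equations: a short proof]{Periodic attractors of the Lorenz equations at high Rayleigh number: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ovsyannikov, Rademacher, Welter and Lu proved that the Lorenz equations have a stable symmetric periodic orbit whenever $(\sigma+1)/(\beta+2)>2/3$ and the Rayleigh number $\rho$ is large. We give a short proof of this theorem that uses no numerics and no identities for elliptic integrals. A variance identity reduces existence, uniqueness and stability to the monotonicity of one scale invariant ratio of time averages, and this ratio is monotone by inspection. The same reduction gives the pair of asymmetric saddle orbits. We also recover the leading term of the transport of the attractor and improve the error from $O(\rho^{1/2})$ to $O(1)$.
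\end{abstract}

\maketitle

\section{Introduction}

The long-time averages that one observes in a dissipative system are those of its attractors, and these are rarely known analytically. One exception is the regime of large Rayleigh number $\rho$ in the Lorenz equations \cite{Lorenz},
\begin{equation}\label{e:lorenz}
X'=\sigma(Y-X),\qquad Y'=\rho X-Y-XZ,\qquad Z'=-\beta Z+XY,
\end{equation}
with fixed $\sigma,\beta>0$. The average of most interest here is the \emph{transport}
\[
H=\limsup_{t\to\infty}\frac1t\int_0^t XY\,dt'.
\]
Souza and Doering \cite{SD} showed that $H\le\beta(\rho-1)$ for $\rho>1$, with equality at the two non-zero equilibria. For large $\rho$ the stability of these equilibria is governed by
\[
\lambda=\frac{\sigma+1}{\beta+2}.
\]
They are unstable when $\lambda>1$, so the observed transport must then come from another attractor.

A stable periodic orbit at large $\rho$ was described by Robbins \cite{Robbins} and studied with formal averaging by Sparrow \cite{Sparrow}; see also \cite{Yudovich,Fowler,Pokrovskii,LiZhang}. Ovsyannikov, Rademacher, Welter and Lu \cite{ORWL} pointed out gaps in \cite{Robbins,Sparrow,LiZhang} and proved that for every $\lambda>2/3$ and all large $\rho$ there is a locally unique, asymptotically stable, symmetric periodic orbit. For $2/3<\lambda<1$ they also found two asymmetric periodic orbits of saddle type. Theirs is the only complete proof known to us. Its hardest step is to find the sign of the Jacobian determinant of two Melnikov integrals. This is reduced to a quartic expression in complete elliptic integrals, which is estimated with the help of numerically computed thresholds. In the asymmetric case the signs of more than two thousand Taylor coefficients are checked by computer.

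In this paper we prove both results without expanding the determinant. On the periodic orbits of the integrable limit $\rho=\infty$, written in rescaled variables $(\xi,\eta,\zeta)$, we consider the ratio of time averages
\[
Q=-\frac{\av{\xi^2}\av{\zeta}}{\av{\eta^2}} .
\]
It depends on the shape of the orbit but not on its size. We show that one combination of the Melnikov integrals is a positive multiple of $(2\lambda-1)Q-1$. The Jacobian is therefore equivalent to a triangular matrix, and its determinant has the sign of $Q'/Q$. Its trace is negative because the flow contracts volume. On the symmetric orbits, the positive part of $Q$ is a product of two visibly increasing factors and runs from $0$ to $3$. This gives existence, uniqueness and stability together, and it explains the threshold $\lambda=2/3$.

The main result is Proposition~\ref{p:sym}. Its proof consists of Lemmas~\ref{l:persist} and~\ref{l:ratio} and the argument in \S\ref{s:sym}, and uses only the implicit function theorem, Liouville's formula and calculus. The asymmetric orbits are treated in \S\ref{s:asym} and the transport in \S\ref{s:transport}.

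\section{Periodic orbits for large $\rho$}

Following \cite{Robbins,Sparrow,ORWL}, set
\[
\eps=\rho^{-1/2},\qquad X=\frac{\xi}{\eps},\qquad Y=\frac{\eta}{\sigma\eps^2},\qquad Z=\frac{1+\zeta/\sigma}{\eps^2},\qquad t=\eps\tau .
\]
With a dot for $d/d\tau$, system \eqref{e:lorenz} becomes
\begin{equation}\label{e:resc}
\dot\xi=\eta-\eps\sigma\xi,\qquad
\dot\eta=-\xi\zeta-\eps\eta,\qquad
\dot\zeta=\xi\eta-\eps\beta(\zeta+\sigma).
\end{equation}
This vector field has constant divergence $-\eps(\sigma+\beta+1)$ and commutes with the reflection $(\xi,\eta,\zeta)\mapsto(-\xi,-\eta,\zeta)$. An orbit is \emph{symmetric} if it equals its mirror image.

\subsection{The integrable limit and the Melnikov reduction}

The functions $A=\frac12\xi^2-\zeta$ and $B=(\eta^2+\zeta^2)^{1/2}$ satisfy
\begin{equation}\label{e:AB}
\dot A=\eps(\beta\sigma+\beta\zeta-\sigma\xi^2),\qquad
B\dot B=-\eps(\eta^2+\beta\zeta^2+\beta\sigma\zeta),
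\end{equation}
so they are conserved at $\eps=0$. For $(A,B)$ in $D_1=\{|A|<B\}$ their common level set is one symmetric periodic orbit of the limit system. For $(A,B)$ in $D_2=\{A>B>0\}$ it is a periodic orbit in $\{\xi>0\}$ together with its mirror image. Explicit formulas are given in \eqref{e:par1} and \eqref{e:par2}. We write $L^{A,B}$ for the orbit, taking the one with $\xi>0$ in $D_2$. Its period is denoted by $T$, and the time average over it by $\av{\cdot}$.

The orbit $L^{A,B}$ meets the quadrant $\Sigma=\{\eta=0,\ \xi>0,\ \zeta>0\}$ once per period. The crossing is transverse because $\dot\eta=-\xi\zeta$ on $\Sigma$. We use $x=(A,B)$ as coordinates on $\Sigma$. Averaging \eqref{e:AB} leads to the functions
\begin{equation}\label{e:fg}
f=\av{\beta\sigma+\beta\zeta-\sigma\xi^2},\qquad
g=-\frac1B\av{\eta^2+\beta\zeta^2+\beta\sigma\zeta},\qquad
J=\det\frac{\partial(f,g)}{\partial(A,B)} .
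\end{equation}
Up to positive factors, $f$ and $g$ are the Melnikov integrals $\tilde M_1$ and $M_3$ of \cite{ORWL}. The first lemma is a form of the standard persistence theorem, cf.\ \cite{WH}. We include the proof.

\begin{Lemma}\label{l:persist}
Let $x_0\in D_1\cup D_2$ satisfy $f=g=0$ and $J\ne0$. Then $L^{x_0}$ has a neighbourhood $U$, independent of $\eps$, that contains exactly one periodic orbit $L_\eps$ of \eqref{e:resc} for each sufficiently small $\eps>0$. This orbit is $O(\eps)$-close to $L^{x_0}$. It is asymptotically stable if $J>0$ and of saddle type if $J<0$.
\end{Lemma}

\begin{proof}
For $x$ near $x_0$ and small $|\eps|$, integrating \eqref{e:AB} up to the first return to $\Sigma$ gives the return map
\[
P_\eps(x)=x+\eps M(x,\eps),\qquad M\text{ smooth},\qquad M(\cdot,0)=T\cdot(f,g).
\]
The matrix $N=D_xM(x_0,0)$ has determinant $T^2J\neq0$. By the implicit function theorem, $M(\cdot,\eps)$ has a locally unique zero $x_\eps=x_0+O(\eps)$, which is smooth in $\eps$. The orbit $L_\eps$ through $x_\eps$ is periodic, with period $T_\eps=T+O(\eps)$.

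Its non-trivial Floquet multipliers are the eigenvalues of $DP_\eps(x_\eps)=I+\eps N+O(\eps^2)$. By Liouville's formula their product is $\exp(-\eps(\sigma+\beta+1)T_\eps)$. Comparing the terms of order $\eps$ gives
\[
\tr N=-(\sigma+\beta+1)T<0 .
\]
Hence the eigenvalues $\nu_1,\nu_2$ of $N$ have negative real parts if $J>0$, and are real with opposite signs if $J<0$. The multipliers are $1+\eps\nu_j+o(\eps)$, which gives the stated stability type.

It remains to exclude other periodic orbits, including those that close only after several turns. Put $V(y)=|Ny|^2+(\det N)|y|^2$. The Cayley--Hamilton theorem gives $DV(y)Ny=2(\tr N)|Ny|^2$. For $y=x-x_\eps$ we have $P_\eps(x)-x_\eps=y+\eps Ny+O\big(\eps(\eps+|y|)|y|\big)$, and so
\[
V(P_\eps(x)-x_\eps)-V(y)=2\eps(\tr N)|Ny|^2+O\big(\eps(\eps+|y|)|y|^2\big).
\]
Since $N$ is invertible, there is $\delta>0$ such that this is negative for $0<|y|<\delta$ and $0<\eps<\delta$. Thus $x_\eps$ is the only periodic orbit of $P_\eps$ in the disc $|y|<\delta$. Take for $U$ a tube around $L^{x_0}$ so thin that, for small $\eps$, every trajectory remaining in $U$ keeps crossing $\Sigma$ within $\delta/2$ of $x_0$. Successive crossings are iterates of $P_\eps$, so $L_\eps$ is the only periodic orbit in $U$.
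\end{proof}

We now separate the shape of an orbit from its size. For $c>0$, the scaling $(\xi,\eta,\zeta,\tau)\mapsto(c\xi,c^2\eta,c^2\zeta,\tau/c)$ preserves the limit system and multiplies $(A,B)$ by $c^2$. Therefore
\[
m=\frac{\av{\xi^2}}{B}>0,\qquad n=\frac{\av{\eta^2}}{B^2}>0,\qquad w=-\frac{\av{\zeta}}{B},\qquad Q=\frac{mw}{n}
\]
are functions of $a=A/B$ alone. The next lemma is the key step.

\begin{Lemma}\label{l:ratio}
In $D_1\cup D_2$ the equations $f=g=0$ are equivalent to
\begin{equation}\label{e:zero}
(2\lambda-1)\,Q(a)=1,\qquad B(\sigma m+\beta w)=\beta\sigma .
\end{equation}
At every solution,
\begin{equation}\label{e:J}
J=\frac{\beta\sigma(\beta+2)\,n}{2B}\,\frac{Q'(a)}{Q(a)} .
\end{equation}
\end{Lemma}

\begin{proof}
At $\eps=0$ the derivative of $\xi\eta$ is $\eta^2-\xi^2\zeta$, so $\av{\xi^2\zeta}=\av{\eta^2}$. Since $\xi^2-2\zeta$ is constant along the orbit,
\begin{equation}\label{e:var}
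2\big(\av{\zeta^2}-\av{\zeta}^2\big)=\av{\xi^2\zeta}-\av{\xi^2}\av{\zeta}=B^2(n+mw).
\end{equation}
Using this to remove $\av{\zeta^2}$ from \eqref{e:fg}, we get
\[
f=\beta\sigma-B(\sigma m+\beta w),\qquad
g=\beta\sigma w-B\Big(n+\beta w^2+\frac\beta2(n+mw)\Big).
\]
As $2\sigma-\beta=(\beta+2)(2\lambda-1)$, it follows that
\[
u:=g-wf=\frac B2\big((2\sigma-\beta)mw-(\beta+2)n\big)=\frac{\beta+2}{2}\,Bn\,\big((2\lambda-1)Q-1\big).
\]
This proves \eqref{e:zero}. At a solution we have $du=dg-w\,df$, so replacing $g$ by $u$ does not change the determinant. In the coordinates $(a,B)$, at a solution,
\[
\partial_Bu=0,\qquad \partial_au=\frac{\beta+2}{2}\,Bn\,\frac{Q'}{Q},\qquad \partial_Bf=-\frac{\beta\sigma}{B}.
\]
Since $\det\partial(a,B)/\partial(A,B)=1/B$, we obtain $J=-(\partial_Bf)(\partial_au)/B$, which is \eqref{e:J}.
\end{proof}

\begin{Remark}\label{r:lit}
Several ingredients are taken from earlier work. The equations $f=g=0$ are due to Sparrow and Swinnerton-Dyer \cite[Appendix K]{Sparrow}. The first equation of \eqref{e:zero} appears there and in \cite{ORWL}, written with elliptic integrals, and its monotonicity is proved in \cite{ORWL}. Both works find the trace by direct computation. What is added here is the derivation through \eqref{e:var}, the formula \eqref{e:J} that makes a separate study of the determinant unnecessary, and the factorizations \eqref{e:Q1} and \eqref{e:Q2}. Our account of \cite{Robbins,Sparrow,LiZhang} follows \cite{ORWL}. We know the averaging studies \cite{Fowler,Pokrovskii} only from their abstracts and have not been able to consult \cite{Yudovich}, so we cannot exclude some overlap with them.
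\end{Remark}

\subsection{The symmetric orbit ($D_1$)}\label{s:sym}

For $0\le k<1$ put $\Delta=(1-k^2\sin^2\theta)^{1/2}$ and
\[
K=\int_0^{\pi/2}\frac{d\theta}{\Delta},\qquad
E=\int_0^{\pi/2}\Delta\,d\theta,\qquad
C=\int_0^{\pi/2}\frac{\cos^2\theta}{\Delta}\,d\theta,\qquad
S=\int_0^{\pi/2}\Delta\sin^2\theta\,d\theta .
\]
In $D_1$ define $k\in(0,1)$ by $a=2k^2-1$. Substitution into \eqref{e:resc} at $\eps=0$ shows that $L^{A,B}$ is
\begin{equation}\label{e:par1}
\xi=2k\sqrt B\cos\theta,\qquad \eta=-2kB\Delta\sin\theta,\qquad \zeta=B(2\Delta^2-1),\qquad \dot\theta=\sqrt B\,\Delta .
\end{equation}
Time averages are thus averages in $\theta$ with weight $1/\Delta$. We read off
\begin{equation}\label{e:Q1}
m=\frac{4k^2C}{K},\qquad n=\frac{4k^2S}{K},\qquad w=1-\frac{2E}{K},\qquad\text{so}\qquad Q=\Big(1-\frac{2E}{K}\Big)\frac CS .
\end{equation}

We can now prove the main theorem of \cite{ORWL}, which is Proposition 2.3 there. Local uniqueness is stated there in a neighbourhood of size $O(\eps)$, and we obtain it in a fixed one.

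\begin{Proposition}\label{p:sym}
Let $\sigma,\beta>0$ and $\lambda>2/3$. Then $f=g=0$ has exactly one solution $(A,B)$ in $D_1$. For all sufficiently small $\eps>0$, system \eqref{e:resc} has a symmetric, locally asymptotically stable periodic orbit that is $O(\eps)$-close to $L^{A,B}$. It is the only periodic orbit in a neighbourhood of $L^{A,B}$ that does not depend on $\eps$.
\end{Proposition}

\begin{proof}
Because $\Delta$ decreases with $k$, the integrals $K$ and $C$ have positive derivatives on $(0,1)$, while $E$ and $S$ have negative derivatives. Hence $w=1-2E/K$ and $C/S$ both have positive derivatives. At $k=0$ we have $w=-1$. As $k\to1$ we have $\Delta\to\cos\theta$, so by monotone convergence
\[
K\to\infty,\qquad E\to1,\qquad C\to1,\qquad S\to\tfrac13 .
\]
Thus $w$ has a single zero $k_*$. By \eqref{e:Q1}, $Q\le0$ on $(0,k_*]$, and on $(k_*,1)$ the function $Q$ rises from $0$ to $3$ with positive derivative.

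The condition $\lambda>2/3$ says that $0<1/(2\lambda-1)<3$. So the first equation of \eqref{e:zero} has exactly one solution. There $w>0$, and the second equation determines exactly one $B>0$. Since $a$ increases with $k$, we have $Q'(a)>0$, and \eqref{e:J} gives $J>0$. Lemma~\ref{l:persist} now provides the stable orbit $L_\eps$ and its uniqueness in $U$. Finally, $L^{A,B}$ is symmetric, so the mirror image of $L_\eps$ is also a periodic orbit in $U$ for small $\eps$. It therefore equals $L_\eps$.
\end{proof}

\begin{Remark}
For comparison with \cite{ORWL} we write $f=g=0$ in the form used there. The relations $\xi^2=2(A+\zeta)$, $\av{\eta^2}=\av{\xi^2\zeta}$ and $\eta^2+\zeta^2=B^2$ give $m=2(a-w)$ and $3n=2(1-aw)$. With $e_1=(1-k^2)K+(2k^2-1)E=\frac34Kn$, the equations $Kf=0$ and $-3Kg=0$ become
\begin{align*}
K\beta\sigma+\beta B(2E-K)-4B\sigma\big(E-(1-k^2)K\big)&=0,\\
4Be_1+3\beta\sigma(2E-K)+\beta B(3K-4e_1)&=0 .
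\end{align*}
These are the equations that define $(A,B)$ in \cite[\S2.2]{ORWL}. The coefficient $3K-4e_1$, whose positivity is proved in \cite[Appendix A.1]{ORWL}, is simply $3K\av{\zeta^2}/B^2$.

The threshold $2/3$ is sharp for these equations. Indeed, \eqref{e:var} gives $Q>-1$, so $-1<Q<3$ in $D_1$. If $0<\lambda\le2/3$, then $-1<2\lambda-1\le1/3$, and hence $(2\lambda-1)Q<1$.
\end{Remark}

\subsection{The asymmetric orbits ($D_2$)}\label{s:asym}

In $D_2$ define $k\in(0,1)$ by $a=\frac12(k+k^{-1})$, and keep the notation $\Delta,K,C$. Then $L^{A,B}$ is
\begin{equation}\label{e:par2}
\begin{aligned}
\xi&=\sqrt{B/k}\,(\Delta+k\cos\theta), &\qquad \eta&=-B\sin\theta\,(\Delta+k\cos\theta),\\
\zeta&=B(\Delta\cos\theta-k\sin^2\theta), &\qquad \dot\theta&=\sqrt{B/k}\,\Delta .
\end{aligned}
\end{equation}
To verify this, one checks that $\dot\xi=\eta$, $\frac12\xi^2-\zeta=A$ and $\eta^2+\zeta^2=B^2$. The other two equations follow by differentiation. Formula \eqref{e:par2} is the classical Landen transform \cite{BF} of the parametrization in \cite{ORWL}, whose modulus is $2\sqrt k/(1+k)$.

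Averages again carry the weight $1/\Delta$. We shall use the function
\[
s(k)=\av{\sin^2\theta}=1-C/K,
\]
for which
\begin{equation}\label{e:s}
s(0)=\tfrac12,\qquad \lim_{k\to1}s(k)=1,\qquad s'(k)>0\quad(0<k<1).
\end{equation}
The last claim holds because $s'=\av{p\sin^2\theta}-\av{p}\av{\sin^2\theta}$, where $p=-\partial_k\log\Delta=k\sin^2\theta/\Delta^2$. This covariance is positive by Chebyshev's integral inequality, since $p$ is a strictly increasing function of $\sin^2\theta$.

The following is \cite[Proposition 2.4]{ORWL}.

\begin{Proposition}\label{p:asym}
The equations $f=g=0$ have exactly one solution $(A,B)$ in $D_2$ if $2/3<\lambda<1$, and none otherwise. If $2/3<\lambda<1$ and $\eps>0$ is sufficiently small, then \eqref{e:resc} has two asymmetric periodic orbits of saddle type, which are $O(\eps)$-close to $L^{A,B}$ and to its mirror image. Each is the only periodic orbit in a fixed neighbourhood of its limit.
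\end{Proposition}

\begin{proof}
Terms that are odd under $\theta\mapsto\pi-\theta$ average to zero. Hence \eqref{e:par2} gives
\begin{equation}\label{e:Q2}
m=\frac{R}{kK},\qquad n=\frac WK,\qquad w=ks,\qquad\text{so}\qquad Q=\frac{sR}{W},
\end{equation}
where
\begin{align*}
R&=\int_0^{\pi/2}\Big(\Delta+\frac{k^2\cos^2\theta}{\Delta}\Big)d\theta
=\int_0^{\pi/2}\big(\Delta+k\sin\theta\,\arcsin(k\sin\theta)\big)\,d\theta,\\
W&=\int_0^{\pi/2}\sin^2\theta\,\Big(\Delta+\frac{k^2\cos^2\theta}{\Delta}\Big)d\theta
=\int_0^{\pi/2}\Delta\cos^2\theta\,d\theta .
\end{align*}
The right-hand forms follow by integrating the $\theta$-derivatives of $k\cos\theta\arcsin(k\sin\theta)$ and of $\Delta\sin\theta\cos\theta$, respectively. They show that
\[
\frac{dR}{dk}=\int_0^{\pi/2}\sin\theta\,\arcsin(k\sin\theta)\,d\theta>0,\qquad \frac{dW}{dk}<0 .
\]
They also show that $(R,W)$ equals $(\pi/2,\pi/4)$ at $k=0$ and $(2,2/3)$ at $k=1$. Together with \eqref{e:s}, this shows that $Q$ rises from $1$ to $3$ on $0<k<1$, with positive derivative.

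So $(2\lambda-1)Q=1$ is solvable exactly when $2/3<\lambda<1$, and then uniquely. As $w>0$, \eqref{e:zero} determines exactly one $B>0$. This time $a$ decreases with $k$, so $Q'(a)<0$ and $J<0$. Lemma~\ref{l:persist} gives a saddle orbit in $\{\xi>0\}$, and the reflection gives the second one.
\end{proof}

\section{Consequences for the transport}\label{s:transport}

Solutions attracted by the orbit of Proposition~\ref{p:sym} have the same transport as that orbit. In \cite[\S3]{ORWL} its leading term is computed with an error $O(\rho^{1/2})$, and numerical evidence for a smaller error is reported. A reversing symmetry confirms this.

\begin{Proposition}
Let $\lambda>2/3$, and evaluate $B,m,w$ at the solution of \eqref{e:zero} in $D_1$. For fixed $\sigma,\beta$, the stable symmetric orbit has transport
\[
H=h\rho+O(1)\quad\text{as }\rho\to\infty,\qquad\text{where}\qquad
h=\beta\Big(1-\frac{Bw}{\sigma}\Big)=\frac{\beta}{1+\beta w/(\sigma m)} .
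\]
For fixed $\beta$, the coefficient $h$ increases strictly from $0$ to $\beta$ as $\lambda$ runs through $(2/3,\infty)$.
\end{Proposition}

\begin{proof}
Since $(X^2)'=2\sigma(XY-X^2)$, the quotient $H/\rho$ is the mean of $\xi^2$ over $L_\eps$. The proof of Lemma~\ref{l:persist} defines $L_\eps$ for small $\eps$ of either sign, and this mean is smooth in $\eps$. Its value at $\eps=0$ is $Bm$, which equals both expressions for $h$ by \eqref{e:zero}.

The substitution $(\eta,\tau,\eps)\mapsto(-\eta,-\tau,-\eps)$ preserves \eqref{e:resc} and fixes each point of $\Sigma$. So $x_\eps$ is also a fixed point of $P_{-\eps}$, and local uniqueness gives $x_{-\eps}=x_\eps$. Thus $L_{-\eps}$ is the image of $L_\eps$ under the substitution, and the mean of $\xi^2$ is even in $\eps$. It therefore equals $h+O(\eps^2)$.

Now fix $\beta$ and let $\lambda$ increase from $2/3$ to $\infty$. Then $\sigma$ increases from $(2\beta+1)/3$ to $\infty$, and $k$ decreases from $1$ to $k_*$. From $m=2(a-w)=4k^2(1-s)$ and $a=2k^2-1$ we get
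\[
\frac wm=\frac{2-k^{-2}}{4(1-s)}-\frac12 .
\]
On $(k_*,1)$ the left side is positive, hence so is $2-k^{-2}$. By \eqref{e:s}, $w/m$ increases there from $0$ to $\infty$. So $w/(\sigma m)$ decreases strictly from $\infty$ to $0$ as $\lambda$ grows, which proves the last claim.
\end{proof}

\section{Discussion}

Both families of periodic orbits are controlled by the single function $Q(a)$. It rises to the value $3$ as $a$ approaches the separatrix $a=1$ from below, and then falls towards $1$. The persistent orbits correspond to the intersections of its graph with the level $1/(2\lambda-1)$. An intersection on the rising part is an attractor and one on the falling part is a saddle. The values $Q=3$ and $Q=1$ give the two thresholds $\lambda=2/3$ and $\lambda=1$.

As in \cite{ORWL}, the results are local in phase space, and the required size of $\rho$ depends on $\sigma$ and $\beta$. We have not revisited the homoclinic orbits, the numerical continuation or the extended Lorenz models considered there. Nor does the argument decide whether the symmetric orbit is the only attractor for $\lambda>1$ and large $\rho$, since that requires control of the trajectories that cross the separatrix $A=B$.

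\end{document}
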